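\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pv}{\mathcal{P}_{\boldsymbol{v}}}
\newcommand{\tth}{\boldsymbol{\theta}}
\newcommand{\zet}{\boldsymbol{\zeta}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\B}{\boldsymbol{B}}
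\newcommand{\D}{\boldsymbol{D}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\kw}{\texttt{(KW)}}
\newcommand{\akw}{\texttt{(AKW)}}

\title{A Short Proof of Asymptotic Normality for the Averaged Kiefer-Wolfowitz Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the central limit theorem of Chen, Lai, Li and Zhang for the averaged Kiefer-Wolfowitz estimator with random search directions, under their original assumptions. One scalar recursion shows that the iterates are unlikely to leave a large ball and that they converge at the usual rate while they stay inside. A telescoping identity then expresses the estimator as an average of i.i.d.\ vectors plus a small remainder. The proof needs no almost sure convergence, no products of matrices and no martingale limit theorem. It also gives a rate for the remainder, and it covers multiple function queries and nonsmooth regression losses.
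\end{abstract}

\section{Introduction}
\label{sec:intro}

Stochastic approximation estimates a parameter from a stream of data, one observation at a time. The method of \citet{rm} steps along a stochastic gradient. The method of \citet{kw}, referred to as \kw, replaces that gradient by a difference of function values, so it applies when the loss can be evaluated but not differentiated. Both aim at
\[
\tth^\star=\operatorname*{argmin}_{\tth\in\R^d}F(\tth),\qquad F(\tth)=\E f(\tth;\zet),
\]
where $f(\tth;\zet)$ is the loss incurred on a data point $\zet$. For stochastic gradients, \citet{ruppert} and \citet{pj} showed that the average of the iterates is asymptotically normal with covariance $H^{-1}SH^{-1}$, where
\[
H=\nabla^2F(\tth^\star),\qquad S=\E\big[\nabla f(\tth^\star;\zet)\nabla f(\tth^\star;\zet)^\top\big].
\]
The main theorem of \citet[Theorem 3.3]{cllz} is the counterpart for \kw{} with a random search direction $\vv$. It states that the averaged iterate $\overline\tth_n$, referred to as \akw, satisfies
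\begin{equation}\label{eq:clt}
\sqrt n\,(\overline\tth_n-\tth^\star)\Longrightarrow\N(\zero,H^{-1}QH^{-1}),\qquad Q=\E[\vv\vv^\top S\vv\vv^\top].
\end{equation}
The population loss needs to be strongly convex only near $\tth^\star$, and the gradient noise needs only $2+\delta$ moments.

Their proof follows \citet{pj} and imports several steps from that paper. It first establishes almost sure convergence and the summability of $\|\tth_n-\tth^\star\|^2/\sqrt n$. It then compares the iterates with a linearized recursion, whose solution involves sums of matrix products. Finally, it expands the conditional covariance of the \kw{} gradient and verifies a Lindeberg condition in order to apply a martingale central limit theorem. We prove \eqref{eq:clt} without these steps. The contributions are as follows.

\begin{itemize}
\item First, we replace the convergence analysis by one scalar recursion, for the second moment of the iterate killed when it leaves a ball (Proposition~\ref{prop:ball}). Dropping one term of the recursion bounds the exit probability. Dropping another gives the rate of convergence.

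\item Second, we compare the \kw{} gradient directly with the i.i.d.\ vector $\vv\vv^\top\nabla f(\tth^\star;\zet)$, whose covariance is exactly $Q$. A telescoping identity (Lemma~\ref{lem:identity}) then reduces \eqref{eq:clt} to the classical central limit theorem. The result is a linear representation of \akw{} with an explicit remainder rate (Theorem~\ref{thm:main}).

\item Third, the same proof gives the multi-query and nonsmooth versions of \eqref{eq:clt}. The nonsmooth version no longer needs the noise to have a $C^3$ density (Sections~\ref{sec:multi} and~\ref{sec:nonsmooth}).
\end{itemize}

We close the introduction with the earlier work, to which the individual tools belong. The closest argument is that of \citet[Theorem 3]{bm}. They use summation by parts and a comparison with the gradients at $\tth^\star$ to bound the mean squared error of the average, assuming unbiased gradients, global strong convexity and fourth moments. Lemma~\ref{lem:identity} is a form of their decomposition, which remains in common use (e.g., \citealp{anhuo}). Second moments stopped at an exit time appear already in \citet{pj}, alongside their almost sure analysis. Our two uses of the recursion are Kolmogorov's first-exit argument and an easy case of the lemma of \citet{chung}. \citet{fort} derives a limit theorem for the average from a localized second-moment bound, on the event that the iterates converge. \citet{gp} obtain mean-square bounds without strong convexity, under stronger integrability of the noise. See \citet[Section 12.3]{chewi} for a recent exposition of the gradient case. For derivative-free methods, \citet{jxb} apply the Polyak-Juditsky theorem with a fixed spacing parameter, and \citet{yena} treat constrained problems, starting from almost sure convergence.

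Thus the proofs known to us take one of two routes. Some establish or assume almost sure convergence and then carry out a separate local analysis. The others avoid this by bounding unconditional mean squared errors, but those bounds are false under the assumptions of \eqref{eq:clt} (Remark~\ref{rem:example}). The point of this paper is that a direct moment argument still reaches the full theorem, once the exit probability is carried in the same recursion as the moment.

\subsection{Notations and organization of the paper}

Vectors are in boldface, $\|\cdot\|$ is the Euclidean or spectral norm, and $\|X\|_{L^2}=(\E\|X\|^2)^{1/2}$. We write $\E_n$ for expectation given the data and directions of the first $n$ steps. Constants $C$ may depend on the model, the initial point and the tuning parameters, but not on $n$ or on the radius $R$ introduced below. Constants $C_R$ may also depend on $R$. Both can change from line to line. Results of \citet{cllz} are numbered as in the arXiv version.

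Section~\ref{sec:kw} describes the algorithm and the telescoping identity. Section~\ref{sec:theory} states the assumptions, the main theorem and its extensions. Appendix~\ref{app:main} contains the whole proof of the main theorem, and Appendix~\ref{app:ext} proves the extensions.

\section{Kiefer-Wolfowitz Algorithm}
\label{sec:kw}

Let $(\vv_n,\zet_n)_{n\ge1}$ be i.i.d.\ copies of $(\vv,\zet)$, where the direction $\vv\sim\Pv$ is independent of the data point $\zet$. Random directions give a cheaper alternative to the coordinatewise differences of \citet{blum}; see \citet{spall}. The two-query \kw{} gradient with spacing $h>0$ is
\[
\widehat g_{h,\vv}(\tth;\zet)=\frac{f(\tth+h\vv;\zet)-f(\tth;\zet)}{h}\,\vv .
\]
From any given $\tth_0\in\R^d$, the algorithm computes
\begin{equation}\label{eq:kw}
\tth_n=\tth_{n-1}-\eta_n\g_n,\qquad \g_n=\widehat g_{h_n,\vv_n}(\tth_{n-1};\zet_n),\qquad \overline\tth_n=\frac1n\sum_{k=1}^n\tth_k .
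\end{equation}
Throughout the paper, the step sizes and spacings are
\begin{equation}\label{eq:steps}
\eta_n=\eta_0n^{-\alpha},\qquad h_n=h_0n^{-\gamma},\qquad \eta_0,h_0>0,\qquad \alpha,\gamma\in(\tfrac12,1).
\end{equation}

At $\tth=\tth^\star$, the \kw{} gradient tends as $h\to0$ to $\z=\vv\vv^\top\nabla f(\tth^\star;\zet)$. Its copies
\[
\z_n=\vv_n\vv_n^\top\nabla f(\tth^\star;\zet_n)
\]
do not involve the iterates, so they are i.i.d. The following identity links their sum to \akw.

\begin{lemma}\label{lem:identity}
Let $b_k=\eta_k^{-1}-\eta_{k-1}^{-1}$, so that $b_1=0$, and put
\[
\D_k=(H+b_kI_d)(\tth_{k-1}-\tth^\star)+\z_k-\g_k,\qquad \B_k=(H-\eta_k^{-1}I_d)(\tth_k-\tth^\star).
\]
Then
\begin{equation}\label{eq:identity}
nH(\overline\tth_n-\tth^\star)+\sum_{k=1}^n\z_k=\sum_{k=1}^n\D_k+\B_n-\B_0 .
\end{equation}
\end{lemma}

To prove \eqref{eq:clt}, it therefore suffices to show that the right-hand side is $o_{\PP}(\sqrt n)$.

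\section{Theoretical Results}
\label{sec:theory}

We work under the four assumptions of \citet{cllz}.

\begin{assumption}\label{a1}
$F$ is of class $C^2$, with $0\preceq\nabla^2F(\tth)\preceq L_fI_d$ for all $\tth$. For some $\lambda,\delta_1>0$, we have $\nabla^2F(\tth)\succeq\lambda I_d$ whenever $\|\tth-\tth^\star\|<\delta_1$.
\end{assumption}

\begin{assumption}\label{a2}
For some $\delta\in(0,2]$ and $M>0$, and all $\tth$,
\[
\E\nabla f(\tth;\zet)=\nabla F(\tth),\qquad
\E\|\nabla f(\tth;\zet)-\nabla F(\tth)\|^{2+\delta}\le M\big(1+\|\tth-\tth^\star\|^{2+\delta}\big).
\]
\end{assumption}

\begin{assumption}\label{a3}
For some $L_h,L_p>0$, and all $\tth,\tth'$,
\[
\E\|\nabla^2f(\tth;\zet)-\nabla^2f(\tth';\zet)\|^2\le L_h\|\tth-\tth'\|^2,\qquad
\E\big\|[\nabla^2f(\tth^\star;\zet)]^2-H^2\big\|\le L_p .
\]
\end{assumption}

\begin{assumption}\label{a4}
$\E[\vv\vv^\top]=I_d$ and $\E\|\vv\|^{6+3\delta}<\infty$.
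\end{assumption}

Assumption~\ref{a3} presupposes that $f(\cdot;\zet)$ is twice differentiable. Our proof uses Assumptions~\ref{a2} and~\ref{a4} only with $\delta=0$. Since $\nabla F(\tth^\star)=\zero$ and $\vv$ is independent of $\zet$, the vector $\z$ is square integrable, with
\begin{equation}\label{eq:z}
\E\z=\zero,\qquad \E[\z\z^\top]=\E[\vv\vv^\top S\vv\vv^\top]=Q .
\end{equation}
The first lemma collects the calculus that we need.

\begin{lemma}\label{lem:gradient}
Under Assumptions~\ref{a1}--\ref{a4}, for all $\tth\in\R^d$ and $h>0$,
\begin{align}
\|\nabla F(\tth)-H(\tth-\tth^\star)\|&\le C\|\tth-\tth^\star\|^2,\label{eq:taylor}\\
\|\E\,\widehat g_{h,\vv}(\tth;\zet)-\nabla F(\tth)\|&\le Ch,\label{eq:bias}\\
\E\|\widehat g_{h,\vv}(\tth;\zet)-\z\|^2&\le C\big(\|\tth-\tth^\star\|^2+h^2\big).\label{eq:coupling}
\end{align}
\end{lemma}

Next we control the iterates. For a radius $R>\|\tth_0-\tth^\star\|$, define the decreasing sequence of events
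\[
A_n=\Big\{\max_{0\le k\le n}\|\tth_k-\tth^\star\|\le R\Big\}.
\]
The radius will be large, so this ball need not lie in the region where $\nabla^2F\succeq\lambda I_d$.

\begin{proposition}\label{prop:ball}
Under Assumptions~\ref{a1}--\ref{a4}, for all $n\ge0$ and $R>\|\tth_0-\tth^\star\|$,
\[
\PP(A_n^c)\le \frac{C}{R^2},\qquad \E\big[\|\tth_n-\tth^\star\|^2\ind_{A_n}\big]\le C_R\,\eta_n .
\]
\end{proposition}

Inserting these bounds into \eqref{eq:identity} gives the main result. Its second assertion is Theorem 3.3 of \citet{cllz}.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{a1}--\ref{a4} hold, with step sizes and spacings as in \eqref{eq:steps}. Put $\kappa=\min\{\alpha-\frac12,\ \gamma-\frac12,\ \frac{1-\alpha}{2}\}>0$. Then
\begin{equation}\label{eq:linear}
\sqrt n\,(\overline\tth_n-\tth^\star)=-H^{-1}\frac1{\sqrt n}\sum_{k=1}^n\z_k+O_{\PP}(n^{-\kappa}).
\end{equation}
Consequently, $\sqrt n\,(\overline\tth_n-\tth^\star)\Longrightarrow\N(\zero,H^{-1}QH^{-1})$ as $n\to\infty$.
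\end{theorem}

The three entries in $\kappa$ explain the conditions on the exponents. The nonlinearity of $\nabla F$ calls for $\alpha>\frac12$, the finite-difference bias for $\gamma>\frac12$, and the terms created by telescoping for $\alpha<1$.

\begin{remark}\label{rem:example}
The indicator in Proposition~\ref{prop:ball} cannot be removed. Take $d=1$, $v=1$, $\theta_0=0$ and $f(\theta;\zeta)=\sqrt{1+\theta^2}-\zeta\theta$, where $\zeta$ is symmetric with $\PP(|\zeta|>t)=t^{-3}$ for $t\ge1$. Assumptions~\ref{a1}--\ref{a4} hold with $\theta^\star=0$ and $\delta=\frac12$. Let $t_n=\sum_{k\le n}\eta_k\asymp n^{1-\alpha}$. Since $g_k\le1-\zeta_k$, each of $\theta_n$ and $\overline\theta_n$ is bounded below by a variable of the form $\eta_1\zeta_1+Y-t_n$, with $Y$ symmetric and independent of $\zeta_1$. Each is therefore at least $t_n$ with probability at least $\frac14(2t_n/\eta_1)^{-3}$, and has second moment at least a constant times $n^{\alpha-1}$. Hence $\E\theta_n^2/\eta_n\to\infty$ and $n\E\overline\theta_n^2\to\infty$, although Theorem~\ref{thm:main} applies.
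\end{remark}

\subsection{Multiple function queries}
\label{sec:multi}

Suppose that $\g_n$ in \eqref{eq:kw} is replaced by $\frac1m\sum_{j=1}^m\widehat g_{h_n,\vv_n^{(j)}}(\tth_{n-1};\zet_n)$. The $m$-tuples of directions are i.i.d.\ over $n$ and independent of the data. The following recovers Theorems 3.6 and 3.7 of \citet{cllz}.

\begin{corollary}\label{cor:multi}
Under Assumptions~\ref{a1}--\ref{a4}, the limit \eqref{eq:clt} holds with $Q$ replaced by
\begin{enumerate}
\item[(i)] $\frac1mQ+\frac{m-1}{m}S$, if the $m$ directions are drawn independently from $\Pv$;
\item[(ii)] $\frac{d-m}{m(d-1)}Q+\frac{d(m-1)}{m(d-1)}S$, if $2\le m\le d$, $\Pv$ is uniform on $\{\sqrt d\,\uu_1,\dots,\sqrt d\,\uu_d\}$ for an orthonormal basis $\{\uu_k\}$, and the directions are drawn without replacement.
\end{enumerate}
\end{corollary}

\subsection{Nonsmooth losses}
\label{sec:nonsmooth}

Let $\zet=(\x,y)$ with $y=\x^\top\tth^\star+\varepsilon$, and let $f(\tth;\zet)=\rho(y-\x^\top\tth)$. Quantile regression is an example.

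\begin{assumption}\label{a5}
The function $\rho$ is convex, with a subgradient $\psi$ satisfying $|\psi(t)|\le C(1+|t|)$. The variables $\x$ and $\varepsilon$ are independent, with $\E\|\x\|^4<\infty$, $\E[\x\x^\top]\succ0$ and $\E|\varepsilon|^3<\infty$. The function $\phi(t)=\E\psi(\varepsilon+t)$ has a bounded Lipschitz derivative, and $\phi(0)=0<\phi'(0)$.
\end{assumption}

This is implied by the corresponding assumption of \citet{cllz}, which also asks for higher moments and a $C^3$ density of $\varepsilon$. The next result thus contains their Theorem 3.9.

\begin{corollary}\label{cor:nonsmooth}
Under Assumptions~\ref{a4} and~\ref{a5}, the limit \eqref{eq:clt} holds with $H=\phi'(0)\E[\x\x^\top]$ and $S=\E[\psi^2(\varepsilon)\x\x^\top]$.
\end{corollary}

\appendix
\section*{Appendix}

We translate the parameter so that $\tth^\star=\zero$, and we write $\nabla f(\tth)$ for $\nabla f(\tth;\zet)$. The only limit theorem used is the classical one: if $\z_1,\z_2,\dots$ are i.i.d.\ with mean zero and finite covariance $Q$, then $n^{-1/2}\sum_{k\le n}\z_k\Longrightarrow\N(\zero,Q)$.

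\section{Proof of the Main Theorem}
\label{app:main}

\subsubsection*{Proof of Lemma~\ref{lem:identity}}

\begin{proof}
Dividing the update \eqref{eq:kw} by $\eta_k$ gives $\tth_k/\eta_k-\tth_{k-1}/\eta_{k-1}=b_k\tth_{k-1}-\g_k$. Hence $H\tth_k+\z_k=\D_k+\B_k-\B_{k-1}$. Sum over $k$.
\end{proof}

\subsubsection*{Proof of Lemma~\ref{lem:gradient}}

\begin{proof}
Hessians are symmetric, so Assumption~\ref{a3} gives $\E\|\nabla^2f(\zero)\|^2\le L_p+\|H\|^2$. Integrating the Hessian along the segment from $\zero$ to $\tth$,\footnote{An everywhere differentiable function on an interval is the integral of its derivative whenever that derivative is integrable \citep[Theorem 7.21]{rudin}. Here integrability holds almost surely by Assumption~\ref{a3}.} the same assumption gives
\begin{equation}\label{eq:taylorf}
\|\nabla f(\tth)-\nabla f(\zero)-\nabla^2f(\zero)\tth\|_{L^2}\le\sqrt{L_h}\,\|\tth\|^2 .
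\end{equation}
Taking the mean inside the norm yields $\|\nabla F(\tth)-\E[\nabla^2f(\zero)]\tth\|\le\sqrt{L_h}\|\tth\|^2$. This identifies $\E[\nabla^2f(\zero)]$ as $H$ and proves \eqref{eq:taylor}. We also have
\begin{equation}\label{eq:lip}
\|\nabla f(\tth)-\nabla f(\zero)\|_{L^2}\le C\|\tth\|\qquad\text{for all }\tth .
\end{equation}
For $\|\tth\|\le1$ this follows from \eqref{eq:taylorf}. For $\|\tth\|>1$ it follows from the bound $\|\nabla f(\tth)\|_{L^2}\le C(1+\|\tth\|)$, which Assumptions~\ref{a1} and~\ref{a2} give at every point. Now write
\begin{equation}\label{eq:integral}
\widehat g_{h,\vv}(\tth;\zet)=\vv\vv^\top\int_0^1\nabla f(\tth+sh\vv)\intd s
\end{equation}
and condition on $\vv$. Using $\E[\vv\vv^\top]=I_d$ in the first line and \eqref{eq:lip} in the second,
\begin{align*}
\|\E\,\widehat g_{h,\vv}(\tth;\zet)-\nabla F(\tth)\|
&=\Big\|\E\Big[\vv\vv^\top\!\int_0^1\big(\nabla F(\tth+sh\vv)-\nabla F(\tth)\big)\intd s\Big]\Big\|\le L_fh\,\E\|\vv\|^3,\\
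\E\|\widehat g_{h,\vv}(\tth;\zet)-\z\|^2
&\le C\,\E\big[\|\vv\|^4(\|\tth\|+h\|\vv\|)^2\big]\le C(\|\tth\|^2+h^2).\qedhere
\end{align*}
\end{proof}

\subsubsection*{Proof of Proposition~\ref{prop:ball}}

\begin{proof}
Let $\mu=\lambda\min\{1,\delta_1/R\}$. For $\|\tth\|\le R$, Assumption~\ref{a1} gives
\[
\langle\tth,\nabla F(\tth)\rangle=\int_0^1\tth^\top\nabla^2F(s\tth)\,\tth\intd s\ge\mu\|\tth\|^2 .
\]
By \eqref{eq:coupling}, $\E_{n-1}\|\g_n\|^2\le C(1+\|\tth_{n-1}\|^2)$. Expand $\|\tth_{n-1}-\eta_n\g_n\|^2$, and bound the bias term using \eqref{eq:bias} and $2\eta_nh_n\|\tth_{n-1}\|\le\eta_n^2+h_n^2\|\tth_{n-1}\|^2$. On $A_{n-1}$ we obtain
\[
\E_{n-1}\|\tth_n\|^2\le(1-2\mu\eta_n+a_n)\|\tth_{n-1}\|^2+K\eta_n^2,\qquad a_n=K(\eta_n^2+h_n^2),
\]
with a constant $K$ that does not depend on $R$.

Put $u_n=\E[\|\tth_n\|^2\ind_{A_n}]$ and $p_n=\PP(A_n^c)$. Integrate the last inequality over $A_{n-1}$. Since $\|\tth_n\|>R$ on $A_{n-1}\setminus A_n$, we get the recursion
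\begin{equation}\label{eq:recursion}
u_n+R^2(p_n-p_{n-1})\le(1-2\mu\eta_n+a_n)\,u_{n-1}+K\eta_n^2 .
\end{equation}

First drop the term containing $\mu$. Then $w_n=1+u_n+R^2p_n$ satisfies $w_n\le(1+a_n)w_{n-1}$. As $\alpha,\gamma>\frac12$, the $a_n$ are summable, and so
\[
R^2p_n\le(1+\|\tth_0\|^2)\exp\Big(\sum_{k\ge1}a_k\Big)=C .
\]

Next drop $R^2(p_n-p_{n-1})\ge0$ instead, and divide by $\eta_n$. As $\alpha<1<2\gamma$, we have $a_n=o(\eta_n)$ and $\eta_{n-1}/\eta_n=1+o(\eta_n)$. Thus, for all large $n$,
\[
\frac{u_n}{\eta_n}\le(1-\mu\eta_n)\frac{u_{n-1}}{\eta_{n-1}}+\mu\eta_n\frac K\mu\le\max\Big\{\frac{u_{n-1}}{\eta_{n-1}},\frac K\mu\Big\}.
\]
Hence $u_n/\eta_n$ is bounded.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Keep the notation $u_n$, and split
\[
\D_k\ind_{A_{k-1}}=\mm_k+\ee_k,\qquad \mm_k=\E_{k-1}[\D_k]\,\ind_{A_{k-1}} .
\]
The $\ee_k$ are martingale differences and hence orthogonal in $L^2$. We have $\E_{k-1}\z_k=\zero$ and $0\le b_k\le Ck^{\alpha-1}$. Therefore Lemma~\ref{lem:gradient} and Proposition~\ref{prop:ball} give
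\begin{align*}
\E\|\mm_k\|&\le C\big(u_{k-1}+h_k+b_k\sqrt{u_{k-1}}\big)\le C_R\big(k^{-\alpha}+k^{-\gamma}+k^{\alpha/2-1}\big),\\
\E\|\ee_k\|^2&\le\E\big[\|\D_k\|^2\ind_{A_{k-1}}\big]\le C(u_{k-1}+h_k^2)\le C_R\,k^{-\alpha},\\
\E\big[\|\B_n\|\ind_{A_n}\big]&\le C\sqrt{u_n}/\eta_n\le C_R\,n^{\alpha/2}.
\end{align*}
Let $\T_n$ denote the left-hand side of \eqref{eq:identity}. On $A_n$ we have $\D_k=\mm_k+\ee_k$ for every $k\le n$, so
\begin{align*}
\E\big[\|\T_n\|\ind_{A_n}\big]
&\le\sum_{k=1}^n\E\|\mm_k\|+\Big(\sum_{k=1}^n\E\|\ee_k\|^2\Big)^{1/2}+\E\big[\|\B_n\|\ind_{A_n}\big]+\|\B_0\|\\
&\le C_R\big(n^{1-\alpha}+n^{1-\gamma}+n^{\alpha/2}\big)\le C_R\,n^{1/2-\kappa}.
\end{align*}
By Markov's inequality and the bound on $\PP(A_n^c)$,
\[
\PP\big(\|\T_n\|>t\,n^{1/2-\kappa}\big)\le\frac C{R^2}+\frac{C_R}{t}\qquad\text{for all }n\ge1,\ t>0 .
\]
Choosing first $R$ and then $t$ large shows that $\T_n=O_{\PP}(n^{1/2-\kappa})$, which is \eqref{eq:linear}. The limit law follows from \eqref{eq:z}, the classical central limit theorem and Slutsky's lemma.
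\end{proof}

\section{Proofs of the Extensions}
\label{app:ext}

\subsubsection*{Proof of Corollary~\ref{cor:multi}}

\begin{proof}
Let $V_j=\vv^{(j)}\vv^{(j)\top}$, and take $\z=\frac1m\sum_jV_j\nabla f(\zero)$. Each direction has law $\Pv$, so \eqref{eq:bias} and \eqref{eq:coupling} pass to the average over $j$ by convexity. The proofs of Proposition~\ref{prop:ball} and Theorem~\ref{thm:main} then apply unchanged. By exchangeability,
\[
\E[\z\z^\top]=\frac1mQ+\frac{m-1}{m}\,\E[V_1SV_2].
\]
In case (i), $\E[V_1SV_2]=S$. In case (ii), put $P_k=\uu_k\uu_k^\top$. Then $\sum_kP_k=I_d$ and $Q=d\sum_kP_kSP_k$, so
\[
\E[V_1SV_2]=\frac d{d-1}\sum_{k\ne\ell}P_kSP_\ell=\frac{dS-Q}{d-1}.\qedhere
\]
\end{proof}

\subsubsection*{Proof of Corollary~\ref{cor:nonsmooth}}

\begin{proof}
Interpret $\nabla f(\tth)$ as $-\x\psi(\varepsilon-\x^\top\tth)$. A convex function is the integral of its subgradient, so \eqref{eq:integral} still holds. By Fubini's theorem and dominated convergence,
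\[
\nabla F(\tth)=\E\nabla f(\tth)=-\E[\x\,\phi(-\x^\top\tth)],\qquad \nabla^2F(\tth)=\E[\x\x^\top\phi'(-\x^\top\tth)] .
\]
Thus $\nabla F(\zero)=\zero$. The Hessian is positive semidefinite, bounded and Lipschitz, and it is positive definite at $\zero$. This gives Assumption~\ref{a1} and \eqref{eq:taylor}, and \eqref{eq:bias} follows as before.

It remains to replace \eqref{eq:coupling}. Let $\Delta_t=\psi(\varepsilon+t)-\psi(\varepsilon)$. Since $\psi$ is nondecreasing, $\E|\Delta_t|=|\phi(t)|\le C|t|$. Also $\E|\Delta_t|^3\le C(1+|t|)^3$. By the Cauchy-Schwarz inequality, $\E\Delta_t^2\le C(|t|^{1/2}+t^2)$. Conditioning on $(\x,\vv)$ in \eqref{eq:integral}, we get
\[
\E\|\widehat g_{h,\vv}(\tth;\zet)-\z\|^2\le C\big(\|\tth\|^{1/2}+\|\tth\|^2+h^{1/2}+h^2\big).
\]
This still implies $\E_{n-1}\|\g_n\|^2\le C(1+\|\tth_{n-1}\|^2)$, so the proof of Proposition~\ref{prop:ball} is unchanged. In the proof of Theorem~\ref{thm:main}, only the variance bound changes. It becomes
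\[
\E\|\ee_k\|^2\le C\big(u_{k-1}^{1/4}+u_{k-1}+h_k^{1/2}\big)\le C_R\,k^{-\alpha/4}.
\]
Hence \eqref{eq:linear} holds with $\min\{\kappa,\alpha/8\}$ in place of $\kappa$, and \eqref{eq:clt} follows.
\end{proof}

\end{document}
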